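\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\bB}{\mathbb B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[The linearized complex Monge-Amp\`ere equation]{Interior regularity of the linearized complex Monge-Amp\`ere equation under optimal hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
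Let $u$ be a smooth plurisubharmonic function on a bounded domain in $\mathbb C^n$ whose Monge-Amp\`ere density lies between two positive constants. We prove the interior Harnack inequality and H\"older estimate for the linearized equation in two situations. In the first, $u$ vanishes on the boundary at a rate which satisfies an integral test, and no integrability of the coefficients is assumed. The test holds on every convex or smooth strictly pseudoconvex domain, and we show that it is necessary as well as sufficient. In the second, there is no boundary condition and the coefficients belong to $L^n$. The exponent $n$ cannot be lowered.
\end{abstract}

\subjclass[2020]{Primary: 32W20; Secondary: 35J70, 35B65.}
\keywords{Complex Monge-Amp\`ere equation; linearized Monge-Amp\`ere equation; Harnack inequality.}

\maketitle

\section{Introduction}

Caffarelli and Guti\'errez \cite{CG} showed that solutions of the linearized real Monge-Amp\`ere equation satisfy a Harnack inequality and a H\"older estimate on every section of the convex potential, as soon as its determinant lies between two positive constants. No bound on the coefficients is needed. This paper determines when the same is true on a domain in $\mathbb C^n$.

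Let $n\ge2$, let $\Om\subset\mathbb C^n$ be a bounded domain, and let $u\in C^\infty(\Om)$ be plurisubharmonic (psh) with
\begin{equation}\label{det}
0<\lambda\le\det(u_{i\bar j})\le\Lambda .
\end{equation}
Write $(U^{i\bar j})$ for the cofactor matrix of $(u_{i\bar j})$ and $\cU=\sum_iU^{i\bar i}$. We consider solutions $v\in C^2(\Om)$ of the {\it linearized complex Monge-Amp\`ere equation}
\begin{equation}\label{lin}
\cL_uv:=U^{i\bar j}v_{i\bar j}=g,\qquad g\in L^q(\Om),\quad q>n .
\end{equation}
For a compact set $\Om'\subset\Om$, the estimates in question are
\begin{align}
\|v\|_{C^\alpha(\Om')}&\le C\big(\|v\|_{L^\infty(\Om)}+\|g\|_{L^q(\Om)}\big),\label{holder}\\
\sup_{\Om'}v&\le C\big(\inf_{\Om'}v+\|g\|_{L^q(\Om)}\big)\quad\text{if $v\ge0$ and $\Om'$ is connected.}\label{harnack}
\end{align}

Xu \cite{X} obtained an interior H\"older estimate when $u=0$ on $\p\Om$, the domain is close to a ball and the determinant is close to a constant. Wang and Zhou \cite{WZ} approached \eqref{harnack} through Sobolev inequalities, assuming $\cU\in L^{q_0}$ for some $q_0>n$. For \eqref{holder} they assume that the averages of $\cU^{q_0}$ over all balls are bounded, which amounts to uniform ellipticity. On a compact K\"ahler manifold, the global H\"older estimate under two-sided bounds on the volume ratio was recently proved by Chen, Cheng and Xu \cite{CCX} and by Tian and Zheng \cite{TZ}. On a domain, \eqref{det} is not enough, because singularities can enter from the boundary. Wang and Wang \cite{WW} found singular solutions of $\det(u_{i\bar j})=1$ even with zero boundary values.

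It turns out that the rate at which $u$ vanishes on $\p\Om$ decides the matter. We call a continuous nonincreasing function $\ell$ on $(0,s_0]$, $s_0\le e^{-2}$, a {\it gauge} if $\ell(s)\ge\log\frac1s$ and $\ell(s)/\log^2\frac1s$ is nondecreasing. The last requirement is a regularity assumption, which gives
\begin{equation}\label{gauge}
\frac{\ell(s)}{\ell(h)}\le\Big(\frac{\log s}{\log h}\Big)^2,\qquad s\ell(s)\le h\ell(h)\qquad(s\le h).
\end{equation}
We consider $u\in C(\bar\Om)$ such that $u=0$ on $\p\Om$ and, for some $H>0$,
\begin{equation}\label{rate}
\dist(z,\p\Om)\ge e^{-H\ell(s)}\quad\text{whenever } u(z)\le-s,\quad 0<s\le s_0 .
\end{equation}

\begin{theo}[Harnack inequality and H\"older estimate]\label{main1}
Assume that $u$ vanishes on $\p\Om$ and satisfies \eqref{det} and \eqref{rate} for a gauge with
\begin{equation}\label{test}
\int_0^{s_0}\frac{ds}{s\,\ell(s)}=\infty .
\end{equation}
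Then \eqref{holder} and \eqref{harnack} hold. The exponent $\alpha>0$ depends only on $n$, $q$, $\Lambda/\lambda$. The constant $C$ depends only on $n$, $q$, $\lambda$, $\Lambda$, $\ell$, $H$, $\diam\Om$ and $\dist(\Om',\p\Om)$.
\end{theo}

The gauge $\ell(s)=\log\frac1s$ satisfies \eqref{test}, and it corresponds to a bound $|u|\le C\dist(\cdot,\p\Om)^\gamma$ with some $\gamma>0$. Such a bound follows from \eqref{det} and the comparison principle if $\Om$ is smooth and strictly pseudoconvex, or if $\Om$ is convex. In the first case the barrier is a multiple of a defining function. In the second it is $C(\mathrm{Re}\,z_1)^{1/n}(|z_2|^2+\dots+|z_n|^2-C)$, where $\{\mathrm{Re}\,z_1>0\}$ is a supporting half-space. So on these domains \eqref{det} and zero boundary values suffice, exactly as in the real case.

\begin{theo}[Necessity of the integral test]\label{main2}
Let $\ell$ be a gauge for which \eqref{test} fails. Then there are a closed disc $\Om'$ with centre $z_0$, and uniformly bounded domains $\Om_\eps$ containing a fixed neighbourhood of $\Om'$, which carry
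\begin{itemize}
\item[(i)] psh functions $u_\eps\in C^\infty(\bar\Om_\eps)$ with determinant $1$ and zero boundary values, satisfying \eqref{rate} with $H$ independent of $\eps$;
\item[(ii)] uniformly bounded solutions $v_\eps\ge0$ of $\cL_{u_\eps}v_\eps=0$ such that $v_\eps(z_0)\ge1$, while $v_\eps\to0$ on $\Om'\setminus\{z_0\}$ as $\eps\to0$.
\end{itemize}
Hence there is no Harnack inequality and no uniform modulus of continuity.
\end{theo}

Without a boundary condition one has to restrict the coefficients. Our third theorem gives the exact threshold. For the Monge-Amp\`ere operator it extends the Harnack inequality of \cite{WZ} from $q_0>n$ to $q_0=n$, and the H\"older estimate from $\cU\in L^\infty$ to $\cU\in L^n$.

\begin{theo}[Optimal integrability]\label{main3}
Assume only \eqref{det} and $\cU\in L^n(\Om)$. Then \eqref{holder} and \eqref{harnack} hold with the same $\alpha$, and with $C$ depending only on $n$, $q$, $\lambda$, $\Lambda$, $\|\cU\|_{L^n(\Om)}$, $\diam\Om$ and $\dist(\Om',\p\Om)$. Both estimates fail if $L^n$ is replaced by $L^{q_0}$ with $q_0<n$.
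\end{theo}

\begin{rem}
In place of sections we use the balls of auxiliary metrics $dd^cu_h$, where $\det((u_h)_{i\bar j})=e^{(u_h-u)/h}$. This regularization appears in \cite{Be}, and it is the one used on compact manifolds in \cite{CCX,TZ}. Sections \ref{sec-balls} and \ref{sec-har} are local versions of the scheme in \cite{TZ}: a distance barrier, comparison of balls at different scales, a Faber-Krahn inequality and a logarithmic estimate. We claim no novelty for that scheme, although our barrier comes from a flow rather than from Bergman kernels. On a compact manifold $|u_h-u|\le Ch$ follows at once from the maximum principle. On a domain this bound is not available, and the auxiliary balls need not shrink. The main new work is to overcome these two difficulties, in Sections \ref{sec-loc} and \ref{sec-crit}. The linearized $k$-Hessian equations with $k<n$, also studied in \cite{WZ}, are not treated here.
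\end{rem}

The paper is organized as follows. Section \ref{sec-bar} constructs barriers on K\"ahler manifolds with a Ricci lower bound. Section \ref{sec-balls} compares the auxiliary balls, and Section \ref{sec-har} proves a scale invariant Harnack inequality on them. Theorem \ref{main1} is proved in Section \ref{sec-loc}, and the estimates of Theorem \ref{main3} in Section \ref{sec-crit}. Section \ref{sec-ex} contains the counterexamples. Section \ref{sec-scal} gives an application to the scalar curvature equation.

We write $dd^c=\sqrt{-1}\p\bar\p$ and $\omega_0=dd^c|z|^2$. Euclidean balls are denoted by $\bB_r(x)$ and Lebesgue measure by $|\cdot|$. For a K\"ahler form $\omega$ with coefficients $g_{i\bar j}$ we put $\Delta\phi=\tr_\omega dd^c\phi$ and $|\nabla\phi|^2=g^{i\bar j}\phi_i\phi_{\bar j}$.

\section{Barriers under a Ricci lower bound}\label{sec-bar}

Bounded geometry is meant in the sense of \cite{CY2}, with bounds on derivatives of all orders. It is used only qualitatively.

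\begin{prop}\label{approx}
There is a constant $C_1=C_1(n)\ge n$ with the following property. Let $(M,\hat\omega)$ be a complete K\"ahler manifold of bounded geometry with $\Ric(\hat\omega)\ge-\hat\omega$. For every bounded $1$-Lipschitz function $F$ there is a smooth function $\Phi$ with
\[|\Phi-F|\le C_1,\qquad dd^c\Phi\le C_1\hat\omega .\]
\end{prop}

The proof uses a twisted form of the coupled flow of Li, Yuan and Zhang \cite{LYZ}. The idea of bounding the Laplacian of a solution of the heat equation along the flow comes from Bamler and Zhang \cite{BZ}.

\begin{proof}
For $t\le2$, the Bochner formula and the Laplacian comparison theorem give $|\nabla e^{t\hat\Delta}F|+|e^{t\hat\Delta}F-F|\le C(n)$. Put $b_0=-\eps_n\int_1^2e^{t\hat\Delta}F\,dt$, so that $\hat\Delta b_0=\eps_n(e^{\hat\Delta}F-e^{2\hat\Delta}F)$. All derivatives of $b_0$ are bounded, and for a small dimensional constant $\eps_n>0$,
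\[|\nabla b_0|,\ |\hat\Delta b_0|,\ |b_0+\eps_nF|\le\tfrac1{20}.\]
With $\omega=\hat\omega+dd^c\psi$ and $\Delta=\Delta_\omega$, consider the system
\begin{equation}\label{flow}
\dot\psi=\log\frac{\omega^n}{\hat\omega^n}-\psi+b,\qquad \dot b=\Delta b,\qquad \psi(0)=0,\quad b(0)=b_0 .
\end{equation}
The principal part of its linearization is triangular, with both diagonal entries equal to $\Box=\p_t-\Delta$. Hence Schauder theory gives a solution on a maximal interval $[0,T)$. On compact subintervals all derivatives are bounded and $\omega$ is equivalent to $\hat\omega$, so the maximum principle applies.

{\it Step 1 (Dimensional estimates for $t\le1$).} Let $k=\dot\psi$, $a=\Delta b$, $\beta=|dd^cb|_\omega$ and $\kappa=|dd^ck|_\omega$. Then $k(0)=b_0$, $\dot\omega=dd^ck$, and
\[\Box k=a-k,\qquad \Box a=-\langle dd^ck,dd^cb\rangle,\]
\begin{equation}\label{ric}
\dot\omega+\Ric(\omega)=\Ric(\hat\omega)+\hat\omega-\omega+dd^cb\ge-(1+\beta)\omega .
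\end{equation}
By \eqref{ric} and the Bochner formula,
\begin{align*}
\Box|\nabla b|^2&\le-\beta^2+(1+\beta)|\nabla b|^2,\\
\Box|\nabla k|^2&\le-\kappa^2+2|\nabla a||\nabla k|+(\beta-1)|\nabla k|^2 .
\end{align*}
Also $\Box a^2\le-2|\nabla a|^2+2|a|\kappa\beta$. Let $Q=|\nabla b|^2+|\nabla k|^2+a^2$. As long as $Q\le\frac14$, the sum of these inequalities gives
\begin{equation}\label{Q}
\Box Q\le-\tfrac12\beta^2+Q+\beta Q\le-\tfrac14\beta^2+2Q .
\end{equation}
Since $Q(0)\le\frac3{400}$ and $\frac{3e^2}{400}<\frac14$, the bound $Q\le\frac14$ persists for $t\le1$, $t<T$. Thus $|a|\le\frac12$ and $|b-b_0|\le\frac12$. From $\Box(e^tk-b)=e^ta$ we get $|e^tk-b|\le1$. Integrating in time,
\begin{equation}\label{psi}
|\psi(t)-(1-e^{-t})b_0|\le\tfrac32 .
\end{equation}

{\it Step 2 ($T>1$).} Suppose $T\le1$. Constants may now depend on $M$ and $b_0$. By \eqref{ric} and the Aubin-Yau inequality, $\Box\log\tr_{\hat\omega}\omega\le A\tr_\omega\hat\omega+\beta$ for some $A$. Since $\Box\psi=k-n+\tr_\omega\hat\omega$, \eqref{Q} yields
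\[\Box(\log\tr_{\hat\omega}\omega-A\psi+Q)\le C .\]
Hence $\tr_{\hat\omega}\omega$ is bounded. So is $\log(\omega^n/\hat\omega^n)=k+\psi-b$, and therefore $\omega$ is uniformly equivalent to $\hat\omega$. By Step 1, $k+\psi-b$ is then uniformly Lipschitz in space.

A psh function with bounded Laplacian and positive H\"older determinant satisfies an interior $C^{2,\gamma}$ estimate \cite{W}. So $\psi(t)$ is bounded in $C^{2,\gamma}$. As $\dot\psi$ is bounded, interpolation shows that $\omega$ is H\"older in space and time. Parabolic Schauder estimates for $b$ and $k$, alternating with elliptic ones for $\psi$, now bound all derivatives up to time $T$. This contradicts maximality.

By \eqref{psi} and $\omega(1)>0$, the function $\Phi=-\psi(1)/((1-e^{-1})\eps_n)$ has the required properties.
\end{proof}

\section{Auxiliary metrics and their balls}\label{sec-balls}

Multiplying $u$ by a constant, we assume $\lambda=1$ until the end of Section \ref{sec-crit}. A constant is {\it universal} if it depends only on $n$ and $\Lambda$. In this section and the next, $D$ is a bounded, smooth, strictly pseudoconvex open set and $u\in C^\infty(\bar D)$. The symbols $\Delta$ and $\nabla$ refer to $\omega=dd^cu$.

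For each $h>0$ there is a strictly psh function $u_h\in C^\infty(D)$ with
\begin{equation}\label{aux}
\det((u_h)_{i\bar j})=e^{f_h},\qquad f_h:=\frac{u_h-u}h,\qquad u_h\to+\infty\ \text{ at }\p D,
\end{equation}
such that $\omega_h=dd^cu_h$ is complete and has bounded geometry. Indeed, let $\varrho$ be a strictly psh defining function, $\hat\omega=-dd^c\log(-\varrho)$, and $u_h=(n+1)h(\phi-\log(-\varrho))$. Then \eqref{aux} reads $(\hat\omega+dd^c\phi)^n=e^{(n+1)\phi+F}\hat\omega^n$ with $F\in C^\infty(\bar D)$. Cheng and Yau \cite{CY2} solve this equation with $\phi$ and all its derivatives bounded.

At a minimum of $f_h$ we have $\omega_h\ge\omega$, so $f_h\ge0$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{sub}
h\Delta f_h\ge n\big(e^{(f_h-\log\Lambda)/n}-1\big)\ge f_h-\log\Lambda .
\end{equation}
We fix $K=\log\Lambda+2$, so that $h\Delta f_h\ge1$ wherever $f_h\ge K-1$.

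Since $\Ric(\omega_h)=(\omega-\omega_h)/h$, Proposition \ref{approx} applies to $\omega_h/h$. Let $\rho_h$ and $B_h(x,R)$ be the distance and the open balls of $\omega_h/h$. Let $\Delta_h$ and $|\nabla\cdot|_h$ refer to $\omega_h$, and let $m_h$ be $e^{f_h}$ times Lebesgue measure. We use the following classical consequences of the Ricci bound \cite{Bu,CY1,LY,SC}. Here $R\ge1$, $B=B_h(x,R)$, averages are taken with $m_h$, and constants depend only on $n$ and $R$.
\begin{itemize}
\item[(R1)] $m_h(B)\le Cm_h(B_h(x,1))$.
\item[(R2)] $e^{th\Delta_h}\phi\ge c\fint_B\phi$ on $B$, for $\phi\ge0$ and $\frac12\le t\le1$.
\item[(R3)] If $a\ge0$ is a constant, $\phi\ge0$ and $h\Delta_h\phi\ge-a$ on $B$, then $\phi(x)\le C(\fint_B\phi+a)$.
\item[(R4)] If $a\ge0$ is a constant, $\phi\ge0$ and $h\Delta_h\phi=a$ on $B_h(x,2R)$, then $\sup_B\phi\le C(\phi(x)+a)$.
\item[(R5)] $\fint_B|\phi-\fint_B\phi|\le C\sqrt h\fint_B|\nabla\phi|_h$.
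\item[(R6)] If $\Delta_h\phi=0$ on $D$, then $\sqrt h\,|\nabla\phi|_h\le C\osc_D\phi$.
\end{itemize}

For $r\ge1$ put $r^*=C_1(K+2r+3)$.

\begin{lem}\label{barrier}
Suppose $f_h\le K$ on $B_h(x,r^*)$. Then there is a Lipschitz function $\eta$ with compact support in $B_h(x,r^*)$ such that
\[0\le\eta\le r^*,\qquad \eta\ge r\ \text{ on }B_h(x,r),\qquad u+h\eta\ \text{ is psh on }D.\]
\end{lem}

\begin{proof}
Apply Proposition \ref{approx} to $\omega_h/h$ and $F=\min\{\rho_h(x,\cdot),r^*\}$. Put $\eta_0=f_h-\Phi/C_1+2r+1$. Then $u+h\eta_0$ is psh and $\eta_0\ge r$ on $B_h(x,r)$. On $B_h(x,r^*)$ we have $\eta_0\le(r^*-\rho_h(x,\cdot))/C_1-1$. Take $\eta=(\eta_0)_+$ in this ball and $\eta=0$ outside.
\end{proof}

We call $\eta$ the {\it barrier at $(x,h,r)$}. It satisfies $h\Delta\eta\ge-n$ weakly. For $s>0$ let $\eta^s=(\eta-\frac shf_s)_+$. Since $u_s+h\eta^s=\max\{u+h\eta,u_s\}$ is psh,
\begin{equation}\label{etas}
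0\le\eta^s\le\eta,\qquad h\Delta_s\eta^s\ge-n .
\end{equation}

\begin{lem}\label{rough}
Let $s\le2h$.
\begin{itemize}
\item[(i)] There is a universal $R_1$ such that, if $f_h,f_s\le K$ on $B_h(y,R_1)$, then
\[m_s\big(B_s(y,1)\cap B_h(y,R_1)\big)\ge m_s(B_s(y,1))/R_1 .\]
\item[(ii)] For each $R\ge1$ there is $N(R)$, depending also on $n$ and $\Lambda$, such that, if $f_h,f_s\le K$ on $B_h(x,N(R))$, then $B_s(x,R)\subset B_h(x,N(R))$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta$ be the barrier at $(y,h,r)$. By \eqref{etas} and (R3),
\[r-2K\le\eta^s(y)\le C(n)\Big(\fint_{B_s(y,1)}\eta^s\,dm_s+2n\Big).\]
For a universal $r$ the average is therefore at least $1$. This proves (i) with $R_1=r^*$.

Suppose that $f_h,f_s\le K$ on $B_h(x,N)$ and that the connected set $B_s(x,R)$ leaves this ball. Then it contains points $y_j$ with $\rho_h(x,y_j)=2jR_1$ for $0\le j\le N/(2R_1)-1$. The balls $B_h(y_j,R_1)$ are disjoint. By (i) and (R1), each contains a fraction $c(R)$ of the $m_s$-measure of $B_s(x,R+1)$. This bounds $N$ and proves (ii).
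\end{proof}

If $s/h$ is small, the outer radius can be made independent of $R$.

\begin{lem}\label{contract}
There is a universal $R_0\ge1$, and for each $R\ge1$ a number $\theta(R)=2^{-M}$ depending also on $n$ and $\Lambda$, with the following property. If $s\le\theta(R)h$ and $f_t\le K$ on $B_h(x,R_0)$ for all $t\in[s,h]$, then
\[B_s(x,R)\subset B_h(x,R_0).\]
\end{lem}

\begin{proof}
Let $r=K+n+1$, $R_0=\max\{N(r^*),R_1^*+2R_1\}$ and $E=B_h(x,R_0)$. Put $s_j=2^{-j}h$ for $1\le j\le M$. By Lemma \ref{rough}, $B_{s_j}(x,r^*)\subset E$.

Define Markov operators by $P_j\phi=e^{s_j\Delta_{s_j}}\phi$ on $E$ and $P_j\phi=\phi$ off $E$. Let $\eta$ be any barrier at a scale $t$. On $E$, \eqref{etas} gives $P_j\eta\ge P_j\eta^{s_j}\ge\eta^{s_j}-ns_j/t$. Hence
\begin{equation}\label{mart}
P_j\eta\ge\eta-(K+n)s_j/t\quad\text{on }D .
\end{equation}
Define probability measures by $\mu_M=\delta_x$ and $\int\phi\,d\mu_{j-1}=\int P_j\phi\,d\mu_j$. For the barrier at $(x,s_j,r)$, \eqref{mart} gives $\int\eta\,d\mu_j\ge r-(K+n)=1$. Therefore
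\begin{equation}\label{mass}
\mu_j\big(B_{s_j}(x,r^*)\big)\ge1/r^* .
\end{equation}

Now let $\eta$ be the barrier at $(x,h,R_1)$, and consider the variances $V_j=P_j(\eta^2)-(P_j\eta)^2$. By \eqref{mart}, $(P_j\eta)^2\ge\eta^2-C2^{-j}$. Thus
\[\sum_{j=1}^M\int V_j\,d\mu_j\le\int\eta^2d\mu_0+C\le C' .\]
By \eqref{mass} there are $j$ and $y\in B_{s_j}(x,r^*)$ with $V_j(y)\le C'r^*/M$.

We claim that $B_{s_j}(x,N(R))\subset E$ if $M$ is large. Otherwise this ball contains a point $y'$ with $\rho_h(x,y')=R_1^*+R_1$. We have $\eta\ge1$ on $B_h(x,R_1)$ and $\eta=0$ on $B_h(y',R_1)$. By Lemma \ref{rough}(i), (R1) and (R2), the probability measure $P_j(y,\cdot)$ gives mass at least $c(R)$ to each of these balls. So $V_j(y)\ge c(R)^2$, which is false for large $M$. Finally, Lemma \ref{rough}(ii) gives $B_s(x,R)\subset B_{s_j}(x,N(R))\subset E$.
\end{proof}

\section{The Harnack inequality}\label{sec-har}

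We say that $(x,h)$ is {\it $R'$-regular} if $f_s\le K$ on $B_h(x,R')$ for all $s\le h$. In that case, by Lemma \ref{rough}(ii),
\begin{equation}\label{inside}
B_s(y,R)\subset B_h(x,R')\quad\text{if } s\le h\ \text{ and }\ \rho_h(x,y)+N(R)\le R' .
\end{equation}
In each statement of this section the radius of regularity is chosen so large that \eqref{inside} applies to all balls in the proof. On these balls $m_s$, $\omega^n$ and Lebesgue measure are comparable. Averages and norms now refer to Lebesgue measure.

\subsection{Poincar\'e and Faber-Krahn inequalities}

\begin{lem}\label{FK}
There is a universal $\nu>0$, and for each $R\ge1$ there are constants $R',C,c$ depending on $n,\Lambda,R$, such that the following holds if $(x,h)$ is $R'$-regular and $B=B_h(x,R)$.
\begin{itemize}
\item[(i)] $\fint_B|\phi-\fint_B\phi|\le C\big(h\fint_B|\nabla\phi|^2\big)^{1/2}$ for Lipschitz $\phi$.
\item[(ii)] $|B_s(y,1)|\ge c(s/h)^\nu|B|$ for $y\in B$ and $s=2^{-j}h$, $j\ge0$.
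\item[(iii)] If $\phi$ is Lipschitz and vanishes outside a set $E\Subset B$ with $|E|\le c|B|$, then $\|\phi\|_2^2\le Ch(|E|/|B|)^{1/\nu}\|\nabla\phi\|_2^2$.
\end{itemize}
\end{lem}

\begin{proof}
We have $f_h\ge0$ and $h\Delta_hf_h=n-\tr_{\omega_h}\omega$. Duhamel's formula on an exhaustion of $D$ gives
\[\int_0^1e^{th\Delta_h}(\tr_{\omega_h}\omega)(x)\,dt\le n+f_h(x).\]
So $\fint_B\tr_{\omega_h}\omega\le C$ by (R2). Since $|\nabla\phi|_h^2\le(\tr_{\omega_h}\omega)|\nabla\phi|^2$, (i) follows from (R5).

Let $N=N(1)$. By Lemma \ref{rough}(ii), $B_s(y,1)\subset B_{s/2}(y,N)$ and $B_{s/2}(y,1)\subset B_s(y,N)$. By (R1) these four balls have universally comparable measures. This gives (ii).

Let $A_s\phi(y)$ be the average of $\phi$ on $B_s(y,1)$. By (i) on $B_s(y,N)$,
\[|A_s\phi(y)-A_{s/2}\phi(y)|^2\le Cs\fint_{B_s(y,N)}|\nabla\phi|^2 .\]
Fubini's theorem and (R1) give $\|A_s\phi-A_{s/2}\phi\|_{L^2(B)}\le C\sqrt s\,\|\nabla\phi\|_2$. The real coordinate functions are $\Delta_s$-harmonic. Applying (i) and (R3) to them shows that the Euclidean diameter of $B_s(y,1)$ is at most $C(s\sup_D\cU)^{1/2}$. Hence $A_s\phi\to\phi$ as $s\to0$, and summation gives $\|\phi-A_s\phi\|_{L^2(B)}\le C\sqrt s\,\|\nabla\phi\|_2$. Using (ii) to bound $\|A_s\phi\|_{L^2(E)}$, we obtain
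\[\|\phi\|_2\le C\sqrt s\,\|\nabla\phi\|_2+C\Big(\frac hs\Big)^\nu\frac{|E|}{|B|}\|\phi\|_2 .\]
To get (iii), take the smallest $s=2^{-j}h$ for which the last coefficient is at most $\frac12$.
\end{proof}

\subsection{A growth lemma}

\begin{lem}\label{growth}
Let $r\ge1$ and $\sigma>0$. There are $R'=R'(n,\Lambda,r)$ and $c=c(n,\Lambda,r,\sigma)>0$ with the following property. Let $(x,h)$ be $R'$-regular, and let $v\ge0$ be a $C^2$ function with $\Delta v\le0$ on $B_h(x,r^{**})$. If $v\ge1$ on a fraction $\sigma$ of $B_h(x,r)$, then $v\ge c$ on $B_h(x,r)$.
\end{lem}

\begin{proof}
We may assume $v>0$. Let $B=B_h(x,r^*)$ and let $\tilde\eta$ be the barrier at $(x,h,r^*)$. Testing $\Delta\log v\le-|\nabla\log v|^2$ with $\tilde\eta^2$, and $h\Delta\tilde\eta\ge-n$ with $\tilde\eta$, we find
\[\int_B|\nabla\log v|^2\omega^n\le4\int|\nabla\tilde\eta|^2\omega^n\le\frac{4n}h\int\tilde\eta\,\omega^n\le\frac Ch|B| .\]
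By Lemma \ref{FK}(i), $\fint_B|\log v-\fint_B\log v|\le C$. The hypothesis on $\{v\ge1\}$ then gives $\fint_B\log v\ge-C/\sigma$. Hence
\begin{equation}\label{small}
|B\cap\{v<e^{-T}\}|\le\frac{C}{\sigma T}|B| .
\end{equation}

Let $\eta$ be the barrier at $(x,h,r)$ and $\zeta=\eta-r^*e^Tv$. Then $h\Delta\zeta\ge-n$, and $\{\zeta>0\}$ is a relatively compact subset of $B$ on which $v<e^{-T}$. Put $a_l=|\{\zeta>l\}|/|B|$ for $l\ge0$. Testing with $(\zeta-l)_+$ and using Lemma \ref{FK}(iii), for large $T$, we get
\[(l'-l)^2a_{l'}\le\fint_B(\zeta-l)_+^2\le Ca_l^{1+2/\nu}\qquad(l'>l).\]
Stampacchia's iteration gives $\sup\zeta\le Ca_0^{1/\nu}$. By \eqref{small} this is at most $\frac12$ for large $T$. Then $r^*e^Tv\ge\frac12$ on $B_h(x,r)$.
\end{proof}

\subsection{Estimates on regular balls}

\begin{theo}[Scale invariant estimates]\label{local}
There are universal constants $R_*$ and $C$ such that the following holds if $(x,h)$ is $R_*$-regular.
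\begin{itemize}
\item[(i)] If $v\ge0$ and $\cL_uv=0$ on $B_h(x,R_*)$, then $\sup_{B_h(x,1)}v\le C\inf_{B_h(x,1)}v$.
\item[(ii)] $\bB_{c's^{n/2}}(x)\subset B_s(x,1)$ for $s\le h$.
\item[(iii)] If $v\in C^2(\bar D)$ and $\cL_uv=g$, then for $y\in D$,
\[|v(y)-v(x)|\le C'\big(h^{-n/2}|y-x|\big)^\alpha\big(\osc_Dv+\|g\|_{L^q(D)}\big).\]
\end{itemize}
Here $\alpha=\alpha(n,\Lambda,q)>0$, and $c',C'>0$ depend in addition on $\diam D$.
\end{theo}

\begin{proof}
Let $r=R_0+2$, $\theta=\theta(r^{**}+R_0)$, $h_k=\theta^kh$ and $S_k(y)=B_{h_k}(y,r)$. For $y\in B_h(x,R_0+1)$, Lemma \ref{contract} gives
\begin{equation}\label{nest}
B_{h_{k+1}}(y,r^{**}+R_0)\subset B_{h_k}(y,R_0)\subset S_k(y).
\end{equation}
If $\cL_uv=0$, then with a universal $c\in(0,1)$,
\begin{equation}\label{decay}
\osc_{S_{k+1}(y)}v\le(1-c)\osc_{S_k(y)}v,\qquad \inf_{S_k(y)}v\ge c\inf_{S_{k+1}(y)}v\ \ \text{ if }v\ge0 .
\end{equation}
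The first inequality is Lemma \ref{growth} at scale $h_{k+1}$ with $\sigma=\frac12$, applied to a multiple of $\sup_{S_k}v-v$ or of $v-\inf_{S_k}v$. The second is Lemma \ref{growth} at scale $h_k$, since $|S_{k+1}|/|S_k|$ is bounded below by Lemma \ref{FK}(ii).

(i) We use the standard point selection argument. Assume $v>0$ and let $y_0\in B_h(x,1)$. As long as possible, choose $y_{k+1}\in S_{k+1}(y_k)$ with $v(y_{k+1})>v(y_k)/c$. By \eqref{nest} the balls $B_{h_k}(y_k,R_0)$ decrease. Since $v$ is bounded on the first of them, the process stops at some $k$. Then $v\le v(y_k)/c$ on $S_{k+1}(y_k)$.

Fix $m$ with $(1-c)^m\le c/2$. By \eqref{decay}, $v\ge v(y_k)/2$ on $S_{k+1+m}(y_k)$. Therefore
\[\inf_{B_h(x,1)}v\ge\inf_{S_0(y_k)}v\ge\tfrac12c^{k+1+m}v(y_k)\ge\tfrac12c^{m+1}v(y_0).\]

(ii) By (R6) for the coordinate functions, $\omega_s\ge s\,\omega_0/C'$. Where $f_s\le K$, this gives $\omega_s/s\le C's^{-n}\omega_0$. So a segment from $x$ of length $c's^{n/2}$ cannot leave $B_s(x,1)$.

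(iii) Write $S_k=S_k(x)$. By \eqref{decay} for the coordinate functions, $S_k$ lies in a Euclidean ball of radius $d_k=C'(1-c)^k$. On the unit ball, the psh solution of $\det(\psi_{i\bar j})=F$ with zero boundary values satisfies
\begin{equation}\label{kol}
\|\psi\|_\infty\le C(n,p)\|F\|_{L^p}^{1/n}\qquad(p>1)
\end{equation}
by \cite{K}, and it is smooth if $F$ is smooth and positive \cite{CKNS}. We may assume $g\not\equiv0$. After scaling, and with $F$ a smooth majorant of $|g|^n\chi_{\bar D}$, we obtain a smooth $\psi\le0$ with
\[\cL_u\psi\ge|g|\ \text{ on }S_k,\qquad\|\psi\|_\infty\le Cd_k^{2-2n/q}\|g\|_{L^q(D)}.\]
Apply Lemma \ref{growth} as before, now to $\sup_{S_k}v-v-\psi$ or $v-\inf_{S_k}v-\psi$. This gives
\[\osc_{S_{k+1}}v\le(1-c)\osc_{S_k}v+Cd_k^{2-2n/q}\|g\|_{L^q(D)} .\]
So $\osc_{S_k}v$ decays geometrically, and (iii) follows from (ii).
\end{proof}

\section{A localization theorem}\label{sec-loc}

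In this section $u$ is as in Theorem \ref{main1}, and $0<\tau\le s_0$. A constant is {\it controlled} if it depends only on $n$, $\Lambda$, $\ell$, $H$, $\diam\Om$ and $\tau$. We take $D=\{u<-\eps\}$, where $-\eps$ is a regular value close to $0$.

\begin{theo}[Localization]\label{loc}
For a suitable such $D$ there is a controlled $h>0$ such that $(x,h)$ is $R_*$-regular whenever $u(x)\le-3\tau$.
\end{theo}

The proof moves up through the sublevel sets of $u$. Passing from scale $h$ to scale $\theta h$ gains a layer of thickness comparable to $1/\ell(h)$. Condition \eqref{test} says that these thicknesses have infinite sum.

\begin{lem}\label{crude}
One can choose $D$ so that $f_s\le C_2\ell(s)$ on $\{u\le-\tau\}$ for all $s\le\tau$, with a controlled $C_2\ge1$.
\end{lem}

\begin{proof}
If $\bB_r(x)\Subset D$, then
\[\sup_{\bB_r(x)}u-(n+1)s\log(r^2-|z-x|^2)+s\log\big((n+1)^ns^nr^2\big)\]
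is a supersolution of \eqref{aux} at scale $s$ which is infinite on $\p\bB_r(x)$. Hence
\begin{equation}\label{ball}
f_s(x)\le\frac1s\Big(\sup_{\bB_r(x)}u-u(x)\Big)+n\log\frac{(n+1)s}{r^2}.
\end{equation}
Since $u$ is smooth, there is $s_*>0$, depending on $u$, such that for $s\le s_*$ and $u(x)\le-\tau$ we have $\bB_{s^2}(x)\Subset\{u<-\tau/2\}$ and $u\le u(x)+s$ on $\bB_{s^2}(x)$. Choose $D$ to contain $\{u\le-\tau/2\}$ and all points of $\Om$ at distance at least $\frac14e^{-H\ell(s_*)}$ from $\p\Om$. For $s\le s_*$ the claim follows from \eqref{ball} with $r=s^2$.

For $s_*\le s\le\tau$ let $d=e^{-H\ell(s)}$. At points at distance $d/2$ from $\p\Om$ we have $u>-s$ by \eqref{rate}. So \eqref{ball} with $r=d/4$ gives $f_s\le C\ell(s)$ there. By \eqref{sub} and the maximum principle, this bound extends to all points at distance at least $d/2$. These include $\{u\le-\tau\}$.
\end{proof}

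We measure the excess of $f_s$ at all scales below $h$ by
\[e_h(y)=\sup_{0<s\le h}\frac{\ell(h)}{\ell(s)}\big(f_s(y)-K+1\big)_+ .\]
Let $\bar r$ be the value of $r^*$ for $r=1$. Put $R_2=R_0+\bar r$, $\theta=\theta(3R_2)$ and $c_0=1/(4\bar r)$.

\begin{lem}\label{step}
Let $h$ be smaller than a controlled constant, and suppose $e_h\le\frac12$ on $B_h(x,R_2)$. Then $f_t\le K$ on this ball for $\theta h\le t\le h$, and
\[B_{\theta h}(x,3R_2)\subset B_h(x,R_0),\qquad e_{\theta h}\le\tfrac12-c_0\ \text{ on }B_h(x,R_0).\]
In particular the hypothesis holds again at $(x,\theta h)$.
\end{lem}

\begin{proof}
By \eqref{gauge}, $\ell(\theta h)/\ell(h)\to1$ as $h\to0$. This gives the bound on $f_t$, and Lemma \ref{contract} gives the inclusion.

Let $y\in B_h(x,R_0)$, $s\le h$ and $A=\ell(s)/(2\ell(h))$. Let $\eta$ be the barrier at $(y,h,1)$, and consider $\phi=f_s+A\eta/\bar r$ on $B_h(y,\bar r)$. We have $\phi\le K-1+A$ near the boundary, and also wherever $f_s\le K-1$. Where $f_s>K-1$, \eqref{sub} gives
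\[\Delta\phi\ge\frac1s-\frac{nA}{\bar rh}>0,\]
because $sA\le h/2$ by \eqref{gauge}, and $\bar r\ge n$. Hence $\phi(y)\le K-1+A$, so $f_s(y)-K+1\le(1-1/\bar r)A$. Thus $e_h(y)\le\frac12-2c_0$. Finally, $e_{\theta h}\le e_h\,\ell(\theta h)/\ell(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Let $c_1\in(0,1)$ be a small universal constant and $h_0$ a small controlled constant. Define
\[h_k=\theta^kh_0,\qquad\delta_k=\frac{c_0\tau}{C_2\ell(h_k)}\le\tau,\qquad\sigma_{k+1}=\sigma_k+c_1\delta_k,\]
starting from $\sigma_0=-\Lambda^{1/n}(\diam\Om)^2-1$. Consider the statement
\[(I_k)\qquad u(x)\le\sigma_k\ \Longrightarrow\ e_{h_k}(x)\le\tfrac12-c_0\ \text{ and }\ B_{h_k}(x,3R_2)\subset\{u<\sigma_k+\delta_k\}.\]
By the comparison principle $\min u>\sigma_0$, so $(I_0)$ is vacuous. Assume $(I_k)$ and $\sigma_k\le-2\tau$, and write $h=h_k$.

{\it Step 1 (The excess on a thin layer).} We claim that
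\begin{equation}\label{layer}
e_h\le\tfrac12\quad\text{on }\{u\le\sigma_k+\delta_k\}.
\end{equation}
For $s\le h$ consider $\phi=f_s-C_2\tau^{-1}\ell(s)(u-\sigma_k)$ on $\{\sigma_k\le u\le-\tau\}$. On $\{u=-\tau\}$ we have $\phi\le0$ by Lemma \ref{crude}. On $\{u=\sigma_k\}$, $(I_k)$ gives
\[\phi\le K-1+(\tfrac12-c_0)\,\ell(s)/\ell(h).\]
Where $\phi>K-1$ we have $\Delta\phi\ge1/s-nC_2\ell(s)/\tau$, which is positive if $h_0$ is small. So the displayed bound holds throughout. By the choice of $\delta_k$, this proves \eqref{layer}.

{\it Step 2 (The balls stay in the layer).} We claim that
\begin{equation}\label{stay}
u(x)\le\sigma_{k+1}\ \Longrightarrow\ B_h(x,R_2)\subset\{u<\sigma_k+\delta_k\}.
\end{equation}
If $B_h(x,2R_2)$ contains a point $y$ with $u(y)\le\sigma_k$, then $B_h(x,R_2)\subset B_h(y,3R_2)$ and $(I_k)$ applies. Otherwise $u_h-\sigma_k\ge u-\sigma_k>0$ on $B_h(x,2R_2)$. Since $\Delta_hu_h=n$, (R4) and Lemma \ref{crude} give
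\[\sup_{B_h(x,R_2)}(u-\sigma_k)\le C\big(u_h(x)-\sigma_k+nh\big)\le C\big(c_1\delta_k+C_2h\ell(h)+nh\big).\]
Here $C$ is universal, since (R4) requires no bound on $f_h$. Fix $c_1$ with $Cc_1\le\frac12$. Since $h\ell(h)^2\to0$, the right side is less than $\delta_k$ if $h_0$ is small.

{\it Step 3 (Conclusion).} By \eqref{layer} and \eqref{stay}, Lemma \ref{step} applies at $(x,h_k)$ whenever $u(x)\le\sigma_{k+1}$. For small $h_0$ we have $\delta_{k+1}\ge(1-c_1)\delta_k$, that is, $\sigma_k+\delta_k\le\sigma_{k+1}+\delta_{k+1}$. So $(I_{k+1})$ holds.

By \eqref{test}, $\sum\delta_k=\infty$. Hence there is a last index $k_0$ with $\sigma_{k_0}\le-2\tau$, and it is controlled. Given $x$ with $u(x)\le-2\tau$, choose $k\le k_0$ with $\sigma_k<u(x)\le\sigma_{k+1}$. Iterating Lemma \ref{step} at $x$ from the scale $h_k$ gives $f_s(x)\le K$ for all $s\le h_k$, and
\[B_{h_{k_0}}(x,R_2)\subset B_{h_k}(x,R_2)\subset\{u<u(x)+\tau\}.\]
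Thus $f_s\le K$ on $\{u\le-2\tau\}$ for all $s\le h_{k_0}$, and $(x,h_{k_0})$ is $R_0$-regular if $u(x)\le-3\tau$. By Lemma \ref{contract} we may take $h=\theta(R_*)h_{k_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $d=\dist(\Om',\p\Om)$. Comparison with $|z-x|^2-d^2$ shows that $u(x)\le-d^2$ for $x\in\Om'$. Take $\tau=\min\{d^2/3,s_0\}$. By Theorem \ref{loc}, Theorem \ref{local} applies at every point of $\Om'$ with a controlled $h$. Part (iii) gives \eqref{holder}.

For \eqref{harnack}, let $v_0\ge0$ solve $\cL_uv_0=0$ in $D$ with $v_0=v$ on $\p D$. The barrier $\psi$ obtained from \eqref{kol} gives $|v-v_0|\le C\|g\|_{L^q(\Om)}$. Parts (i) and (ii) give the Harnack inequality for $v_0$ on Euclidean balls of a controlled radius centred in $\Om'$. A chain of a controlled number of such balls joins any two points of $\Om'$.
\end{proof}

\section{Coefficients in $L^n$}\label{sec-crit}

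We prove the estimates of Theorem \ref{main3} by constructing, around each point, a domain to which Theorem \ref{main1} applies. After translating and scaling, we may assume that the point is $0$ and that $\bB_4=\bB_4(0)\Subset\Om$. In this section constants depend on $n$, $\Lambda$ and $\|\cU\|_{L^n(\bB_4)}$. Let $H_m$ be the sum of the principal $m\times m$ minors of $(u_{i\bar j})$. By \eqref{det},
\begin{equation}\label{minor}
H_m\le C\,\cU^{n-m},\qquad1\le m\le n .
\end{equation}

\subsection{A local maximum principle}

\begin{lem}\label{slice}
Let $\Phi,G\ge0$ be continuous on $\bB_d(x)\subset\bB_4$, with $dd^c\Phi\ge-G\omega$. Then for every $T\ge1$,
\[\Phi(x)\le C(d)\big(\|\Phi\|_{L^1}+T\|G\|_{L^n}+e^{-T}\|G\|_{L^\infty}\big),\]
where the norms are taken on $\bB_d(x)$.
\end{lem}

\begin{proof}
Put $p=\frac n{n-1}$ and $[F]_m=T\|F\|_{L^1}^{1/m}+e^{-T}\|F\|_{L^p}^{1/m}$. On a ball in $\mathbb C^m$, the psh solution of $\det(\psi_{i\bar j})=F$ with zero boundary values satisfies
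\begin{equation}\label{logabp}
\|\psi\|_\infty\le C[F]_m .
\end{equation}
Indeed, $\int\exp(-c\psi/\|F\|_{L^1}^{1/m})\le C$ by \cite{ACKPZ}. So the set $A=\{\psi<-T'\|F\|_{L^1}^{1/m}\}$ has measure at most $Ce^{-cT'}$. Apply the comparison principle on $A$, and \eqref{kol} to $F\chi_A$ with an exponent in $(1,p)$. This gives $-\psi\le T'\|F\|_{L^1}^{1/m}+Ce^{-c'T'}\|F\|_{L^p}^{1/m}$. Take $T'=T/c'$.

Let $S$ be an $m$-dimensional slice obtained by fixing $n-m$ coordinates. Let $S_r\subset S$ be the closed polydisc of radius $r$ centred at the projection of $x$. We show by induction on $m$ that
\begin{equation}\label{ind}
\sup_{S_r}\Phi\le C(r)\Big(\|\Phi\|_{L^1}+\sum_{j=1}^m[G^jH_j]_j\Big),
\end{equation}
with norms on $S_{3^mr}$, provided this polydisc lies in $\bB_d(x)$. The case $m=0$ is trivial.

For $m\ge1$, use \eqref{logabp} on a ball of $S$ containing $S_{3r}$, with $F$ a smooth positive majorant of $G^mH_m\chi_{S_{3r}}$. The determinant of $\omega|_S$ is at most $H_m$. So $\Phi+\psi$ is subharmonic for $\omega|_S$ on $S_{3r}$, by the arithmetic-geometric mean inequality. For each free coordinate $z_i$ let $M_i(\zeta)$ be the maximum of $\Phi$ on $S_{3r}\cap\{z_i=\zeta\}$. For $2r\le t\le3r$, the sum of the Poisson integrals of the $M_i$ over the circles $|\zeta-x_i|=t$ is pluriharmonic, and it dominates $\Phi+\psi$ on $\p S_t$. The maximum principle and an average over $t$ give
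\[\sup_{S_r}\Phi\le\|\psi\|_\infty+C(r)\sum_i\int_{|\zeta-x_i|\le3r}M_i(\zeta).\]
Let $F$ decrease to $G^mH_m\chi_{S_{3r}}$, and bound $M_i(\zeta)$ by the induction hypothesis. Fubini's theorem and H\"older's inequality then give \eqref{ind}.

Finally take $m=n$. By \eqref{minor}, $\|G^jH_j\|_{L^1}\le C\|G\|_{L^n}^j$ and $\|G^jH_j\|_{L^p}\le C\|G\|_{L^\infty}^j$.
\end{proof}

\subsection{Proof of the estimates in Theorem \ref{main3}}

{\it Step 1 (H\"older continuity of $u$).} By \eqref{minor}, $dd^cu$ is bounded in $L^{n/(n-1)}(\bB_4)$. By the local $dd^c$-lemma we may subtract a pluriharmonic function so that $\|u\|_{W^{1,1}(\bB_3)}\le C$. For small $\xi$ let $\phi=u(\cdot+\xi)-u$ and $t=|\xi|^{1/2}$. The functions
\[\Phi=(\phi-2t)_+,\qquad G=\min\{1,(\phi-t)_+/t\}\]
satisfy $dd^c\Phi\ge-G\omega$. On $\bB_2$ we have $\|\Phi\|_{L^1}\le Ct^2$ and $\|G\|_{L^n}\le Ct^{1/n}$. Lemma \ref{slice} with $T=\log\frac1t$ gives $\phi\le Ct^{1/(2n)}$ on $\bB_1$. Hence $\|u\|_{C^{1/(4n)}(\bB_1)}\le C$.

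{\it Step 2 (An average over scales).} Take $D=\bB_1$ in \eqref{aux}. Since $\omega_s$ is complete and $\Ric(\omega_s)\ge-\omega_s/s$, Yau's Schwarz lemma \cite{Y} for the identity map into the hyperbolic ball shows that
\begin{equation}\label{schwarz}
u_s+c_ns\log(1-|z|^2)\ \text{ is psh}
\end{equation}
for a dimensional $c_n>0$. Fix a small universal $\delta$ such that $c_n\log(1-|z|^2)\le-K-3$ for $|z|\ge1-3\delta$. We claim that for some integer $J\le C$,
\begin{equation}\label{mean}
\bar f:=\frac1J\sum_{j=J+1}^{2J}f_{2^{-j}}\le K+1\quad\text{on }\bB_{1-\delta}.
\end{equation}

Let $\phi_s=(f_s-K+1)_+$ and $E_s=\{\phi_s>0\}$. By \eqref{sub}, $s\Delta\phi_s\ge c(1+\phi_s)^3\chi_{E_s}$ weakly. Let $\zeta\in C_0^\infty(\bB_1)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $\bB'=\bB_{1-\delta/2}$. Integrating against $\zeta^{2n+2}\omega^n$,
\[\int_{E_s}\zeta^{2n+2}(1+\phi_s)^3\le C_3\int_{E_s}\zeta^{2n}s\,\cU\,(1+\phi_s).\]
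The region where $2C_3s\,\cU<\zeta^2(1+\phi_s)^2$ is absorbed by the left side. Elsewhere $\zeta\le\zeta(1+\phi_s)\le C(s\,\cU)^{1/2}$. Hence
\[\int_{E_s\cap\bB'}(1+\phi_s)^3\le C\int_{\bB_1}\min\big\{(s\,\cU)^{3/2},(s\,\cU)^{n+1}\big\}.\]
Since $\frac32<n<n+1$, summation of geometric series yields
\[\sum_{j\ge1}2^{jn}\int_{E_{2^{-j}}\cap\bB'}(1+\phi_{2^{-j}})^3\le C\int_{\bB_1}\cU^n\le C .\]
Given $\kappa\in(0,1)$, there is therefore $J$ with $\kappa^{-1}\le J\le C(\kappa)$ such that the terms with $J<j\le2J$ add up to at most $\kappa^n$. With sums over this range, put
\[\Phi=\sum(f_{2^{-j}}-K)_+,\qquad G=\sum2^j\min\{\phi_{2^{-j}},1\}.\]
Then $dd^c\Phi\ge-G\omega$. Also $G(z)$ is at most twice the largest $2^j$ with $z\in E_{2^{-j}}$. So on $\bB'$,
\[\|\Phi\|_{L^1}\le1,\qquad\|G\|_{L^n}\le2\kappa,\qquad\|G\|_{L^\infty}\le2\cdot4^J.\]
Lemma \ref{slice} with $T=2J$ gives $\Phi\le C(1+\kappa J)\le2C\kappa J$ on $\bB_{1-\delta}$. Choosing $\kappa=1/(2C)$ proves \eqref{mean}.

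{\it Step 3 (Construction of the domain).} Let $\sigma=J/\sum_{j=J+1}^{2J}2^j$ and
\[w=u+\sigma\big(\bar f+c_n\log(1-|z|^2)\big).\]
This is a convex combination of the functions \eqref{schwarz}, so it is psh. We have $w(0)\ge u(0)$ and $w\le C$ on $\bB_{1-\delta}$. Moreover $w\le u-2\sigma$ for $1-3\delta\le|z|<1-\delta$.

As in Demailly's approximation \cite{D}, we replace $w$ by the logarithm of the modulus of a holomorphic function. For $N\ge1$, the Ohsawa-Takegoshi theorem \cite{OT} gives a holomorphic $F$ on $\bB_1$ with $|F(0)|=e^{Nw(0)}$ and $\int|F|^2e^{-2Nw}\le C(n)$. By the mean value inequality,
\[\frac1N\log|F(z)|\le\sup_{\bB_t(z)}w+\frac{C}{N}\log\frac1t\qquad(|z|\le1-2\delta,\ t<\delta).\]
Using Step 1, choose first $t$ and then $N$ so that $\tilde u=u-\frac1N\log|F|-\sigma$ is positive on $\p\bB_{1-2\delta}$. Note that $\tilde u(0)\le-\sigma$.

Let $\tilde\Om\Subset\bB_{1-2\delta}$ be the component of $\{\tilde u<0\}$ containing $0$. On it $|F|\ge c$ and $|DF|\le C$. Hence $dd^c\tilde u=dd^cu$ there, $\tilde u=0$ on $\p\tilde\Om$, and
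\[|\tilde u|\le C\dist(\cdot,\p\tilde\Om)^{1/(4n)}.\]
In particular $\dist(0,\p\tilde\Om)\ge c$. Theorem \ref{main1} with $\ell(s)=\log\frac1s$ gives \eqref{holder} and \eqref{harnack} on $\bB_{c/2}$. Covering and chaining give them on $\Om'$. \qed

\section{Counterexamples}\label{sec-ex}

\subsection{Proof of Theorem \ref{main2}}

It suffices to treat $n=2$, since one can add $|z_3|^2+\dots+|z_n|^2$ to the potential. We use the Gibbons-Hawking construction in the form employed by Wang and Wang \cite{WW}: a superposition of harmonic functions on $\mathbb R^3$, a partial Legendre transform and a holomorphic pullback. What matters here is the choice of the superposing measure.

Let $\mu$ be the measure on $[0,s_0]$ with $\mu([0,s])=1/\ell(s)$ for $s>0$. Let $\mu_\eps=\mu+\eps\delta_0$ for $0<\eps\le1$. Since \eqref{test} fails,
\[y_*:=\int\log\frac1{2t}\,d\mu(t)<\infty .\]
All constants below are independent of $\eps$.

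{\it Step 1 (The potentials).} For $(\zeta,p)\in\mathbb C\times\mathbb R$ outside the half-line $\{\zeta=0,\ p\ge0\}$, and $t\ge0$, put
\[r=|\zeta|,\qquad R_t=\sqrt{r^2+(p-t)^2},\qquad G_t=-\log(R_t-p+t).\]
The functions $G_t$ and $w=\int\big((p-t)G_t-R_t\big)d\mu_\eps(t)$ are harmonic, and
\[y:=w_p=\int G_t\,d\mu_\eps,\qquad w_{pp}=\int\frac{d\mu_\eps}{R_t}>0,\qquad w_r=-\frac1r\int(R_t+p-t)\,d\mu_\eps .\]
For fixed $\zeta$, $y$ increases from $-\infty$ to $+\infty$. When $\zeta=0$ this is due to the atom of $\mu_\eps$. So
\[V(\zeta,y)=py-w=\int(tG_t+R_t)\,d\mu_\eps\]
is smooth on $\mathbb C\times\mathbb R$.

Regard $y$ as the real part of a complex variable. Then $V_{yy}=1/w_{pp}>0$, and the complex Hessian of $V$ has determinant $-w_{\zeta\bar\zeta}/(4w_{pp})=\frac1{16}$. The same holds locally if $w$ is replaced by $w+\kappa G_0$ with $\kappa$ small. Differentiating at $\kappa=0$ shows that $G_0$, as a function of $(\zeta,y)$, solves the linearized equation.

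The map $(z_1,z_2)\mapsto(z_1z_2,\log z_2)$ has Jacobian $1$. So with $\zeta=z_1z_2$, $y=\log|z_2|$ and any constant $b$, the function
\[u_\eps=4(V+y-b)\]
is smooth and psh on $\mathbb C\times\mathbb C^*$, has determinant $1$, and $\cL_{u_\eps}G_0=0$.

{\it Step 2 (The domains).} We have $G_t\ge-\log(2R_t)$ everywhere, $G_t\le-\log(2|p|)$ for $p<0$, and $G_t\ge\log((2p-2)/r^2)$ for $p>1$. Hence on any bounded set of pairs $(\zeta,y)$,
\begin{equation}\label{box}
|p|\le C,\qquad G_t\ge-C,\qquad\int(G_t+C)\,d\mu_\eps\le C',\qquad V\le C' .
\end{equation}
Choose $b$ so that $V+y\le b-1$ on $\{r\le1,\ |y-y_*|\le2\}$. Let
\[\Om'=\{z_2=e^{y_*+1},\ |z_1z_2|\le\tfrac12\},\qquad z_0=(0,e^{y_*+1}),\]
and let $\Om_\eps$ be the component of $\{u_\eps<0\}$ containing $\Om'$.

On $\Om_\eps$ we have $\int((t+1)G_t+R_t)\,d\mu_\eps<b$. Together with $G_t\ge-\log(2R_t)$, this bounds first $r$ and $p$, and then $y$. So the $\Om_\eps$ lie in a fixed compact subset of $\mathbb C\times\mathbb C^*$. From now on we work in a fixed box $\{r\le C,\ |y|\le C\}$ containing them, where \eqref{box} holds.

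{\it Step 3 (The solutions).} Let $v_\eps=\eps(G_0+C)$ with $C$ as in \eqref{box}, so that $0\le v_\eps\le C'$. At $z_0$ we have $p<0$ and $G_t\le-\log(2t)$ for $t>0$. Hence $\eps G_0\ge y-y_*=1$ there. At the other points of $\Om'$ we have $G_0\le\log(2R_0/r^2)$, so $v_\eps\to0$.

{\it Step 4 (Verification of \eqref{rate}).} We have $|V_y|=|p|\le C$ and $0\le V_r=-w_r\le C/r$. Moreover $|w_r|\le C$ where $p\le0$. For $p'<0$ the definition of the Legendre transform gives
\[V(0,y)\ge p'y-w(0,p')\ge p'y-w(r,p')-Cr.\]
By convexity of $w$ in $p$, it follows that
\[0\le V(r,y)-V(0,y)\le(p-p')\big(y-w_p(r,p')\big)+Cr,\]
where $p=p(r,y)$. Take $p'=p$ if $p<0$, and let $p'\to0$ otherwise. Since $w_p(r,0)\ge-C$, we obtain
\[0\le V(r,y)-V(0,y)\le C(r+p_+).\]

For $t\le p$ we have $G_t\ge\log\frac1r$. So \eqref{box} gives $\mu([0,p])\log\frac1r\le C_4$ with $C_4\ge1$. Let $r_s=e^{-2C_4\ell(s)}\le s$. For $r\le r_s$ it follows that $p<s$, and so $|V(r,y)-V(0,y)|\le Cs$. For $r\ge r_s$ we have $|V_r|\le C/r_s$. Therefore $u_\eps$ changes by at most $Cs$ between points of $\bar\Om_\eps$ at distance at most $sr_s$. In view of \eqref{gauge}, this gives \eqref{rate} with a uniform $H$. \qed

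\subsection{Optimality of the exponent in Theorem \ref{main3}}

We smooth the Pogorelov type example of B\l ocki \cite{Bl}. On $\Om=\{|z'|<1,\ |z_n|<1\}$, where $z'\in\mathbb C^{n-1}$, let
\[u_\eps=t^a(1+|z_n|^2),\qquad t=|z'|^2+\eps^2,\qquad a=1-\tfrac1n .\]
With $\xi=|z'|^2/t\in[0,1]$, the determinant equals
\[a^{n-1}(1+|z_n|^2)^{n-2}\big(1-\tfrac\xi n+(1-\xi)|z_n|^2\big)\in[a^n,2^{n-1}].\]
Also $\cU\le Ct^{-a}\le C|z'|^{-2(n-1)/n}$, which belongs to $L^{q_0}(\Om)$ for every $q_0<n$.

Since $\log u_\eps$ is psh, $|\nabla u_\eps|^2\le u_\eps$. Hence $\Delta(1/u_\eps)\le(2-n)u_\eps^{-2}\le0$. Let $v_\eps$ solve $\cL_{u_\eps}v_\eps=0$ with boundary values $\eps^{2a}/u_\eps$. Then $0\le v_\eps\le\eps^{2a}/u_\eps\le1$, so $v_\eps\to0$ wherever $z'\ne0$.

On the other hand, $v_\eps(\eps z',z_n)$ is a nonnegative solution of the fixed equation $\cL_{u_1}v=0$ on $\Om$, and it is at least $\frac14$ on the face $|z_n|=1$. So $v_\eps(0)\ge c>0$, and both \eqref{holder} and \eqref{harnack} fail as $\eps\to0$. This completes the proof of Theorem \ref{main3}. \qed

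\section{An application to the scalar curvature equation}\label{sec-scal}

Consider the equation
\begin{equation}\label{scal}
-u^{i\bar j}\big[\log\det(u_{k\bar l})\big]_{i\bar j}=S .
\end{equation}
The interior $C^2$ estimate for \eqref{scal} in \cite{WZ} assumes $\sum_iu_{i\bar i},\,\cU\in L^p$ and $S\in W^{1,p}$ with $p>n$. For Lipschitz solutions with zero boundary values, nothing needs to be assumed on the integrability of the second derivatives.

\begin{cor}
Let $u\in C^\infty(\Om)\cap C(\bar\Om)$ be a psh solution of \eqref{scal} which satisfies \eqref{det}, $u=0$ on $\p\Om$ and $|Du|\le M$. Let $q>n$. Then $\|u\|_{C^2(\Om')}\le C$, where $C$ depends only on $n$, $q$, $\lambda$, $\Lambda$, $M$, $\|S\|_{L^q(\Om)}$, $\diam\Om$ and $d=\dist(\Om',\p\Om)$.
\end{cor}

\begin{proof}
The gradient bound gives \eqref{rate} with $\ell(s)=\log\frac1s$. The bounded function $v=\log\det(u_{i\bar j})$ solves $\cL_uv=-S\det(u_{i\bar j})$. So Theorem \ref{main1} bounds $v$ in $C^\alpha$ on $\{u\le-\tau\}$, where $2\tau=\lambda^{1/n}d^2$. Hung, Liu and Trudinger \cite[Theorem 1.1]{HLT} prove an interior bound for the real Hessian of a strictly psh function with zero boundary values. It depends on the gradient bound, a lower bound for the determinant, the Dini norm of its logarithm and the value of the function at the point. We apply it to $u+\tau$ on $\{u<-\tau\}$, noting that $u\le-2\tau$ on $\Om'$.
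\end{proof}

\end{document}
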